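\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\K}{\mathbf K}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cU}{\mathcal U}
\newcommand{\g}{\gamma}
\newcommand{\z}{\zeta}
\newcommand{\la}{\lambda}
\newcommand{\df}{\stackrel{\mathrm{def}}{=}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\const}{\operatorname{const}}
\newcommand{\bl}{$\blacksquare$}

\begin{document}

\title{The two-disc problem and elliptic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The two-disc problem, or robust performance problem, asks for the minimum of
$\big\||w_1S|+|w_2(1-S)|\big\|_\infty$ over bounded analytic functions $S$ that
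satisfy finitely many interpolation conditions. For rational weights we solve it
in closed form, up to finitely many accessory constants: the optimal function is
an elliptic function of explicit integrals. We give necessary and sufficient
conditions on the constants. The approach is based on a rational first integral
of the extremal equations and on the addition law on a family of elliptic curves.
In the last section we show that if the zeros of the data are simple and distinct,
then the optimal function is never rational, and that it is not even algebraic
unless both weights have constant modulus.
\end{abstract}

\maketitle

\section{\bf Introduction}

An unstable linear system can be stabilized by many different controllers, and it
is natural to look for the best one. If a controller is judged by a single
weighted supremum norm, one arrives at Nehari's problem. For rational data its
solution is rational and can be found by linear algebra. If the controller has to
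perform well for all systems close to the given one, one arrives at a problem
with a sum of two weighted moduli. This is the {\it two-disc problem}, and it is
the subject of this paper.

Let us recall its statement. We denote by $\D$ the unit disc, by $\T$ the unit
circle, and by $m$ normalized Lebesgue measure on $\T$. We put
$f^*(z)\df\overline{f(1/\bar z)}$. Let $M$ and $N$ be finite Blaschke products
without common zeros. A function $S\in H^\infty$ is called {\it admissible} if
$$
S\in MH^\infty\quad\mbox{and}\quad T\df1-S\in NH^\infty.
$$
Let $w_1$ and $w_2$ be rational functions with no zeros or poles on $\T$. The
problem is to find
\begin{equation}\label{1.1}
\g_0\df\inf\Big\{\big\||w_1S|+|w_2T|\big\|_{L^\infty(\T)}:\ S\ \mbox{is admissible}\Big\}
\end{equation}
and an {\it optimal function} $S$, at which the infimum is attained.

In control theory the zeros of $M$ and $N$ are the poles and the zeros in $\D$ of
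a rational plant $G$. The function $S=(1+GC)^{-1}$ is the sensitivity of the
closed loop with controller $C$ (see [DFT]). Thus the optimal controller is
rational, i.e., has finite order, if and only if the optimal function is rational.

The problem goes back to Zames and Francis [ZF]. It is the basic design problem of
the book [DFT], where it is left unsolved and is replaced in Chapter 12 by a
nearby problem of Nehari type. The general theory of Helton, Howe, and Marshall
[HH], [HM] and the duality theory of Owen and Zames [OZ] show that the optimal
function is unique and flat, i.e., $|w_1S|+|w_2T|$ is constant on $\T$. Djouadi
[Dj] expressed $\g_0$ as the norm of an operator on an infinite-dimensional Banach
space. Since the problem is convex, it can be solved numerically (see [HMe]).
However, as far as we know, no exact solution has been found except for constant
weights, when conformal mapping applies (cf.\ [KT]), and it has not been decided
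when the optimal controller is rational. If the constraint at each point of $\T$
is a disc, then rational data lead to rational solutions (see [AAK], [GW]).
Irrational optimal controllers are known to occur in other problems: in mixed
$H^2/H^\infty$ control [Me1], [MKHH] and in an example from decentralized control
[Me2].

In this paper we show that (\ref{1.1}) is integrable. We obtain a formula for the
optimal function that involves only quadratures, elliptic functions, and finitely
many constants. As in the Schwarz--Christoffel formula, the constants are
determined implicitly, and we give necessary and sufficient conditions on them.
We also prove that under an explicit condition, which holds for generic data, no
controller of finite order is optimal.

Put
$$
A\df w_1w_1^*,\quad B\df w_2w_2^*,\quad a\df\sqrt A,\quad b\df\sqrt B.
$$
Then $A$ and $B$ are rational, while $a$ and $b$ are analytic near $\T$ and equal
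to $|w_1|$ and $|w_2|$ on $\T$. Clearly,
$$
\g_0\ge\g_*\df\max_\T\min\{a,b\}.
$$
We say that a number $\g$ is a {\it nondegenerate level} if $\g>\g_*$ and neither
$a$ nor $b$ is identically equal to $\g$. We study the case when $\g_0$ is
nondegenerate. In the remaining case $\g_0$ is one of at most three numbers that
can be read off from the weights.

The following elementary identities underlie all our results.

\begin{lem}\label{t1.1}
Let $a,b>0$, $A=a^2$, $B=b^2$, $s\in\C\setminus\{0,1\}$, and $t=1-s$. Put
$$
\g=a|s|+b|t|,\quad y=as|t|-bt|s|,\quad d=As+Bt-\g^2.
$$
Then
\begin{gather}
y^2=std,\label{1.2}\\
\g as-by=|s|(As+Bt),\label{1.3}\\
|s|(\g as+by)=s(\g^2-Bt),\label{1.4}\\
\g|d|=b(\g^2-A)|s|+a(\g^2-B)|t|.\label{1.5}
\end{gather}
The differential of the function $s\mapsto a|s|+b|1-s|$ is
$h\mapsto\re(h\bar y)/|st|$.
\end{lem}

{\bf Proof.} We have $y^2=st(As\bar t+Bt\bar s-2ab|st|)$. Substituting
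$\bar t=1-\bar s$ in the first term and $\bar s=1-\bar t$ in the second, we get
(\ref{1.2}). Identity (\ref{1.3}) and the formula for the differential are
immediate. The left-hand side of (\ref{1.4}) is equal to
$$
s(A|s|^2+2ab|st|-Bt\bar s)=s\big(\g^2-Bt(\bar t+\bar s)\big).
$$
Finally, $|d|=|y|^2/|st|$ and $2\re(s\bar t)=1-|s|^2-|t|^2$. Hence
$|d|=\g(b|s|+a|t|)-ab$, which gives (\ref{1.5}). \bl

\medskip

In \S 2 we recall the duality theory in the form in which we need it. In \S 3 we
obtain the formula for the optimal function and the conditions on the constants.
In \S 4 we study when the optimal function can be rational or algebraic, and we
show that $\g_0$ cannot be found by algebraic operations.

\section{\bf Duality and extremal pairs}

The results of this section are essentially known (see [HH], [OZ], [NN]). We
include the short proofs. We refer to [G] for the theory of Hardy classes.

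Let $\g$ be a nondegenerate level. For $\z\in\T$ put
$$
p_\z(s)\df a(\z)|s|+b(\z)|1-s|,\quad\Omega_\z\df\{s\in\C:\ p_\z(s)\le\g\}.
$$
The interior of $\Omega_\z$ contains $0$ or $1$. The function $p_\z$ is convex,
and it is not affine on any segment that does not lie in the real line. Hence
$\Omega_\z$ is strictly convex. Its boundary $\Gamma_\z$ is a Cartesian oval. By
Lemma \ref{t1.1}, at a point $s\ne0,1$ of $\Gamma_\z$ the number $y$ is nonzero
and is an outer normal. Note that $0\in\Gamma_\z$ only if $b(\z)=\g$, and
$1\in\Gamma_\z$ only if $a(\z)=\g$.

With an admissible function $S$ we associate the functions
$$
D\df AS+BT-\g^2\quad\mbox{in }\D,\qquad Y\df aS|T|-bT|S|\quad\mbox{on }\T.
$$
We say that $(S,\la)$ is an {\it extremal pair at the level $\g$} if $S$ is
admissible, $\la=zF/(MN)$ with $F\in H^1$, and
\begin{equation}\label{2.1}
a|S|+b|T|=\g,\quad\la Y>0\quad\mbox{almost everywhere on }\T.
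\end{equation}

\begin{thm}\label{t2.1}
If $(S,\la)$ is an extremal pair at a nondegenerate level $\g$, then $\g=\g_0$ and
$S$ is the only optimal function. Conversely, if $\g_0$ is nondegenerate, then
there is an extremal pair at the level $\g_0$.
\end{thm}

{\bf Proof.} Let $(S,\la)$ be an extremal pair, and let $S_1$ be an admissible
function with $S_1(\z)\in\Omega_\z$ almost everywhere. Then
$\re\la(S_1-S)\le0$, with equality only where $S_1=S$. Since
$S_1-S\in MNH^\infty$, we have $\int\la(S_1-S)\,dm=0$. Hence $S_1=S$, which
proves the first assertion.

Suppose now that $\g=\g_0$ is nondegenerate. An optimal function $S$ exists by
weak compactness. The set
$$
\cU\df\{f\in C(\T):\ p_\z(f(\z))<\g\ \mbox{for all }\z\in\T\}
$$
is open and convex. A partition of unity shows that it is nonempty. Let $S_0$ be
an admissible polynomial, and let $C_A$ be the disc algebra. Then $\cU$ does not
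meet $S_0+MNC_A$. By the Hahn--Banach theorem and the theorem of F.~and M.~Riesz,
there is a nonzero function $\la=zF/(MN)$, $F\in H^1$, such that
\begin{equation}\label{2.2}
\re\int\la f\,dm\le\re\int\la S_0\,dm=\re\int\la S\,dm,\quad f\in\cU.
\end{equation}

Let $f$ be a measurable function with $f(\z)\in\Omega_\z$ almost everywhere, let
$f_1\in\cU$, and let $0<\varepsilon<1$. The Poisson means of
$(1-\varepsilon)f+\varepsilon f_1$ belong to $\cU$ for radii close to 1. Hence
(\ref{2.2}) holds for $f$. It follows that for almost all $\z$ the point $S(\z)$
maximizes $\re(\la(\z)s)$ over $s\in\Omega_\z$. Since $\la\ne0$ almost everywhere,
$S(\z)\in\Gamma_\z$. Nondegeneracy implies that $S\not\equiv0$ and $T\not\equiv0$.
Thus $ST\ne0$ almost everywhere, and $\bar\la$ is a positive multiple of the
normal $Y$. \bl

\begin{lem}\label{t2.2}
If $f\in H^{1/2}$ and $\bar z^\nu f\ge0$ almost everywhere on $\T$, then $f$ is a
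polynomial of degree at most $2\nu$.
\end{lem}

{\bf Proof.} Let $f\not\equiv0$. Write $f=\vartheta h^2$, where $\vartheta$ is
inner and $h\in H^1$ is outer. Then $\bar z^\nu\vartheta h=\bar h$ on $\T$. Hence
$h$ and $\vartheta h$ are polynomials of degree at most $\nu$. \bl

\section{\bf Solution in elliptic functions}

Throughout this section $\g$ is a nondegenerate level. Let $\Theta$ be the product
of the two finite Blaschke products whose zeros are the poles in $\D$ of $A$ and
of $B$, respectively. We measure the size of the data by
$$
\nu\df\deg(MN\Theta).
$$
Note that $\deg A+\deg B=2\deg\Theta\le2\nu$.

We begin with the statements of the results. The first of them plays the role that
the rationality of the product of the primal and dual extremal functions plays in
classical extremal problems [RS].

\begin{thm}\label{t3.1}
Let $(S,\la)$ be an extremal pair at the level $\g$. Then
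\begin{equation}\label{3.1}
Q\df\la^2STD
\end{equation}
is a nonzero rational function of degree at most $2\nu$, which is finite and
nonnegative on $\T$. The function $MN\Theta Q/z^2$ is analytic in $\D$ and has at
most $\nu-2$ zeros there. The functions $S$ and $\la$ extend analytically across
$\T\setminus\Sigma$, where $\Sigma$ is the finite set of zeros of
$Q(A-\g^2)(B-\g^2)$ on $\T$.
\end{thm}

Suppose first that the ratio $\varrho\df(\g^2-B)/(\g^2-A)$ is not constant. Put
$$
k\df A-B,\quad c\df\frac{\g^2-B}{k},\quad g\df x(x-1)(x-c).
$$
Then $c$ is a nonconstant rational function, since $1/c=1-1/\varrho$. For a
function $x$ of $z$ we write $\dot x\df x'/c'$ for its derivative with respect to
$c$. We define
$$
\cP[x]\df c(1-c)\Big(g\ddot x-\tfrac12g_x\dot x^2+x(x-1)\dot x\Big)
+(1-2c)g\dot x+\tfrac12x^2(x-1)^2,
$$
where $g_x=3x^2-2(1+c)x+c$. This is a polynomial in $x,x',x''$ whose coefficients
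are rational functions of $z$. The function
$$
\kappa\df\frac{k^3\,\cP[-B/k]}{2\g^3a^3b^3}
$$
is real on $\T$. Let $H\df qq^*$, where $q$ is the monic polynomial of least degree
such that $q\kappa$ and the coefficients of $q\cP$ have no poles on $\T$. All these
objects are determined by the weights and by $\g$.

We denote by
$$
(\cS u)(z)\df\int_\T\frac{\z+z}{\z-z}\,u(\z)\,dm(\z)
$$
the Schwarz integral of $u$. We denote by $\K(c)$ and $\sn(\,\cdot\,|\,c)$ the
complete elliptic integral of the first kind and the Jacobi sine with parameter
(squared modulus) $c$.

\begin{thm}\label{t3.2}
Suppose that $\varrho$ is not constant, and let $(S,\la)$ be an extremal pair at
the level $\g$. Then there is a rational function $R$, purely imaginary on $\T$,
such that
\begin{equation}\label{3.2}
H\la^3\cP[S]=\cS(H\kappa Q^{3/2})+R\quad\mbox{in }\D.
\end{equation}
The degree of $R$ is at most an absolute constant times $\nu$. Moreover,
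\begin{equation}\label{3.3}
S=\frac1{\sn^2(U\,|\,c)},
\end{equation}
where
\begin{gather*}
U=\frac2\pi\left(\K(c)\int\K(1-c)\,\varphi\,dc-\K(1-c)\int\K(c)\,\varphi\,dc\right),\\
\varphi=\frac{(B-A)^{3/2}}{HQ^{3/2}}\Big(\cS(H\kappa Q^{3/2})+R\Big),
\end{gather*}
for a suitable choice of the two constants of integration.
\end{thm}

Formula (\ref{3.3}) holds near every point of $\D$ outside a finite set. Its only
unknowns are $\g$, the coefficients of $Q$ and $R$, and the constants of
integration. Their number is $O(\nu)$.

The next theorem gives the conditions that determine these constants. It shows
that for the functions (\ref{3.3}) the boundary condition (\ref{2.1}) reduces to
finitely many equations and inequalities.

\begin{thm}\label{t3.3}
Suppose that $\varrho$ is not constant. Let $Q\not\equiv0$ and $R$ be rational
functions such that $Q$ is finite and nonnegative on $\T$ and $R$ is purely
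imaginary on $\T$. Let $S$ be admissible, let $\la\in(z/MN)H^1$, and suppose that
{\em(\ref{3.1})} and {\em(\ref{3.2})} hold. Let $\Sigma'\subset\T$ consist of the
zeros of $Q$, $A-\g^2$, $B-\g^2$, $k$, $c'$ and the poles of $R$ on $\T$.

Then $S$ extends analytically across $\T\setminus\Sigma'$. If each component of
$\T\setminus\Sigma'$ contains a point $e^{i\theta}$ at which
\begin{equation}\label{3.4}
a|S|+b|T|=\g,\quad\frac d{d\theta}\big(a|S|+b|T|\big)=0,\quad\la Y>0,
\end{equation}
then $\g=\g_0$ and $S$ is the optimal function.
\end{thm}

By Theorems \ref{t2.1}, \ref{t3.1}, and \ref{t3.2}, the conditions of Theorem
\ref{t3.3} are also necessary.

If $\varrho$ is constant, in particular if $a=b$, the solution is simpler. In this
case we put
$$
\kappa_1\df-\frac{i\g zA'}{2ab(\g^2-A)}
$$
and $H_1\df q_1q_1^*$, where $q_1$ is the monic polynomial of least degree such
that $q_1\kappa_1$ has no poles on $\T$.

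\begin{thm}\label{t3.4}
Suppose that $\varrho$ is constant, and let $(S,\la)$ be an extremal pair at the
level $\g$. Then there is a rational function $R$ of degree $O(\nu)$, purely
imaginary on $\T$, such that
$$
\int\frac{dS}{\sqrt{S(1-S)(S+\varrho(1-S))}}
=\int\frac{\sqrt{A-\g^2}\,\big(\cS(H_1\kappa_1Q^{1/2})+R\big)}{izH_1Q^{1/2}}\,dz.
$$
\end{thm}

{\bf Proof of Theorem \ref{t3.1}.} By (\ref{1.2}) and (\ref{2.1}),
$Q=(\la Y)^2>0$ almost everywhere on $\T$. We have
\begin{equation}\label{3.5}
MN\Theta Q=z^2F^2\cdot\frac SM\cdot\frac TN\cdot\Theta D\in z^2H^{1/2}.
\end{equation}
Write $MN\Theta=\const\cdot\Pi/\widetilde\Pi$, where $\Pi$ is a polynomial of
degree $\nu$ with zeros in $\D$ and $\widetilde\Pi=z^\nu\Pi^*$. Then
$f\df\Pi\widetilde\Pi Q\in H^{1/2}$ and $\bar z^\nu f=|\Pi|^2Q\ge0$ on $\T$. By
Lemma \ref{t2.2}, $f$ is a polynomial of degree at most $2\nu$. Since
$f=z^{2\nu}f^*$, it has at most $\nu$ zeros in $\D$. This proves the assertions
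about $Q$.

It also follows that the function (\ref{3.5}) is a finite Blaschke product times
an outer function. Hence the same is true of $S$ and $F$.

Let $\z_0\in\T\setminus\Sigma$. The problem is invariant under the exchange
$(S,a,M,\la)\leftrightarrow(T,b,N,-\la)$, and so we may assume that $b(\z_0)<\g$.
Let $O$ be the intersection of $\D$ with a small disc centered at $\z_0$. The
function $\sqrt Q/\la$ is analytic in $O$. It is bounded, since its square is
$STD$. Its boundary values on $\T$ are equal to $Y$, and we denote it also by $Y$.

On $\T$ we have
$$
|S|\ge\frac{\g-b}{a+b},\qquad|T|\le\frac\g b.
$$
Since $S$ is a finite Blaschke product times an outer function, the first
inequality shows that $1/S$ is bounded in $O$. The second shows that
$$
\limsup_{z\to\z_0}|B(z)T(z)|\le\g b(\z_0)<\g^2.
$$
Therefore the function
$$
h\df\frac{\g aS+bY}{S(\g^2-BT)}
$$
is bounded and analytic in $O$. By (\ref{1.4}), $h=1/|S|$ on $\T$ near $\z_0$.
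By the reflection principle, $h$ extends analytically to a neighborhood of $\z_0$,
and $h(\z_0)\ne0$.

Now $\bar S=1/(h^2S)$ on $\T$ near $\z_0$. Thus the functions $S+1/(h^2S)$ and
$i(S-1/(h^2S))$ are bounded and analytic in $\D$ near $\z_0$ and have real boundary
values. They extend analytically across $\T$, and so does $S$. Since
$S(\z_0)\ne0,1$, the function $Y$ is real analytic and nonzero on $\T$ near $\z_0$.
Hence $\la=\sqrt Q/Y$ also extends. \bl

\medskip

The proof of Theorem \ref{t3.2} requires three lemmas. Consider the cubic curve
$$
E_z:\quad y^2=x(1-x)\big(Ax+B(1-x)-\g^2\big)=-kx(x-1)(x-c).
$$
It is nonsingular if $A(z)$, $B(z)$, and $\g^2$ are finite and distinct. We endow
it with the usual group law, whose zero is the point at infinity. The curve
contains the point
$$
\delta\df\left(-\frac Bk,\ \frac{\g ab}k\right).
$$
If $z=\z\in\T$, then by (\ref{1.2}) the map $s\mapsto(s,y)$ of Lemma \ref{t1.1}
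lifts $\Gamma_\z$ to a Jordan curve $\widetilde\Gamma_\z$ in $E_\z$. The connection
between Cartesian ovals and elliptic functions is classical (see [Gr]). We need it
in the following form.

\begin{lem}\label{t3.5}
Suppose that $\z\in\T$ and that $A(\z)$, $B(\z)$, $\g^2$ are distinct. Then
$P+\bar P=\delta(\z)$ for every $P\in\widetilde\Gamma_\z$.
\end{lem}

{\bf Proof.} Let $P=(s,y)$. Since $As+B(1-s)=B+ks$, identity (\ref{1.3}) gives
$$
ky=-\g ab+\sigma(B+ks),\quad\mbox{where}\quad\sigma=\frac{\g a-k|s|}b.
$$
The line $ky=-\g ab+\sigma(B+kx)$ has real coefficients. It passes through $P$,
$\bar P$, and $-\delta$. If $s$ is not real, these three points are distinct, and
so their sum is zero. For real $s$ the result follows by continuity. \bl

\medskip

The next lemma is due to R.~Fuchs [F] and Manin [Ma]. Let $P=(x(z),y(z))$ be a
point of $E_z$ that depends analytically on $z$. Its {\it elliptic logarithm} is
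$$
v\df\int_\infty^x\frac{dx}{\sqrt g},\qquad\sqrt g=\frac y{\sqrt{-k}}.
$$
It is defined modulo the periods, and $x=1/\sn^2(v/2\,|\,c)$. The periods are
linear combinations of $\K(c)$ and $\K(1-c)$ with constant coefficients. These two
functions span the kernel of the operator
$$
\cL v\df c(1-c)\ddot v+(1-2c)\dot v-\tfrac14v
$$
(see [WW], Ch.~XXII). For $y\not\equiv0$ we put $\mu(P)\df\cP[x]/y^3$.

\begin{lem}\label{t3.6}
We have $\cL v=(-k)^{3/2}\mu(P)$. Consequently,
$$
\mu(P_1+P_2)=\mu(P_1)+\mu(P_2)
$$
whenever all three terms are defined.
\end{lem}

{\bf Proof.} Consider $f=g^{-1/2}$ as a function of the independent variables $x$
and $c$. Then
$$
f_x=-\frac{g_xf}{2g},\quad f_c=\frac f{2(x-c)},\quad f_{cc}=\frac{3f}{4(x-c)^2},
$$
and direct differentiation shows that
$$
c(1-c)f_{cc}+(1-2c)f_c-\tfrac14f=\frac\partial{\partial x}\,\frac{\sqrt g}{2(x-c)^2}.
$$
Differentiating the integral with a variable upper limit, we obtain
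$$
\cL v=c(1-c)\big(f\ddot x+f_x\dot x^2+2f_c\dot x\big)+(1-2c)f\dot x
+\frac{\sqrt g}{2(x-c)^2}=\frac{\cP[x]}{g^{3/2}}.
$$
By Abel's theorem, $v$ is additive modulo the periods, and $\cL$ annihilates the
periods. \bl

\begin{lem}\label{t3.7}
Let $\Sigma\subset\T$ be a finite set. Let $\Psi$ be a meromorphic function in $\D$
with $n$ poles that extends analytically across $\T\setminus\Sigma$. Suppose that
$\Psi(z)=O\big((1-|z|)^{-5}\big)$ as $|z|\to1$ and that $\re\Psi=u$ on
$\T\setminus\Sigma$, where $u$ is a Lipschitz function on $\T$. Then
$R\df\Psi-\cS u$ is a rational function of degree at most
$2n+5\operatorname{card}\Sigma$, and it is purely imaginary on $\T$.
\end{lem}

{\bf Proof.} The function $\cS u$ is continuous in the closed disc, and its real
part on $\T$ is $u$. By reflection, $R$ extends to a meromorphic function with
$2n$ poles on the complement of $\Sigma$ in the Riemann sphere. Near a point
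$\z_0\in\Sigma$ we have $|R(z)|\le\const\cdot\operatorname{dist}(z,\T)^{-5}$.
Apply the mean value inequality to the subharmonic function $|R|^{1/6}$ in the
disc with center $z$ and radius $|z-\z_0|/2$. We obtain
$|R(z)|\le\const\cdot|z-\z_0|^{-5}$. \bl

\medskip

{\bf Proof of Theorem \ref{t3.2}.} By Theorem \ref{t3.1}, the point $P\df(S,Y)$,
where $Y=\sqrt Q/\la$, depends analytically on $z$ near each point of
$\T\setminus\Sigma$. So does $P^*\df(S^*,Y^*)$. By Lemma \ref{t3.5},
\begin{equation}\label{3.6}
P+P^*=\delta
\end{equation}
on $\T$, and so in a neighborhood. Since $c^*=c$, we have $\mu(P^*)=\mu(P)^*$.
By the definition of $\kappa$, we have $\mu(\delta)=2\kappa$. Lemma \ref{t3.6} now
gives
$$
\re\frac{\cP[S]}{Y^3}=\kappa
$$
on $\T$ outside a finite set.

Put $\Psi\df H\la^3\cP[S]$. This function is meromorphic in $\D$ and analytic across
$\T\setminus\Sigma$. Since $\la=\sqrt Q/Y$, we have $\re\Psi=H\kappa Q^{3/2}$ on
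$\T\setminus\Sigma$, and the right-hand side is Lipschitz on $\T$.

The poles of $\Psi$ in $\D$ come from $MN$, from $H$, and from the coefficients of
$\cP$. Their number is $O(\nu)$, and so is the number of points of $\Sigma$. The
coefficients of $H\cP$ are bounded near $\T$. Since $S\in H^\infty$ and $F\in H^1$,
$$
\la(z),\ S'(z)=O\big((1-|z|)^{-1}\big),\qquad S''(z)=O\big((1-|z|)^{-2}\big).
$$
Hence $\Psi(z)=O\big((1-|z|)^{-5}\big)$, and (\ref{3.2}) follows from Lemma
\ref{t3.7}.

Let $v$ be the elliptic logarithm of $P$. We have $\mu(P)=\Psi/(HQ^{3/2})$. By
Lemma \ref{t3.6}, equation (\ref{3.2}) takes the linear form
\begin{equation}\label{3.7}
\cL v=\varphi.
\end{equation}
By Legendre's relation, the Wronskian of $\K(c)$ and $\K(1-c)$ with respect to $c$
is $-\pi/(4c(1-c))$. Variation of constants gives $v=2U$, which proves
(\ref{3.3}). \bl

\medskip

{\bf Proof of Theorem \ref{t3.3}.} Let $I$ be a component of $\T\setminus\Sigma'$.
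If $\Sigma'$ is empty, we take for $I$ the circle with one point removed. Put
$P\df(S,y)$, where $y\df\sqrt Q/\la$ and $\sqrt Q>0$ on $I$. By (\ref{3.1}),
$P\in E_z$ for $z\in\D$ near $I$. By (\ref{3.2}), the elliptic logarithm $v$ of $P$
satisfies (\ref{3.7}).

The function $H\kappa Q^{3/2}$ is real analytic on $I$, and $H$ has no zeros on $I$.
Thus (\ref{3.7}) is a linear equation with no singular points on $I$. Hence $v$
extends analytically to a neighborhood of $I$, and $S$ and $y$ extend
meromorphically. Since $S$ is bounded in $\D$ and $y^2=STD$, they have no poles on
$I$.

By (\ref{3.2}), $\re\mu(P)=\kappa$ on $I$. It follows from Lemma \ref{t3.6} that
the elliptic logarithm $\rho$ of $P+P^*-\delta$, which is analytic near $I$,
satisfies $\cL\rho=0$.

Let $\z_1\in I$ be a point at which (\ref{3.4}) holds. At this point $y^2=Y^2\ne0$,
$\la y>0$, and $\la Y>0$. Hence $y(\z_1)=Y(\z_1)$. By the first two conditions in
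(\ref{3.4}), for $\z\in I$ the distance from $P(\z)$ to $\widetilde\Gamma_\z$ is
$O(|\z-\z_1|^2)$. By Lemma \ref{t3.5}, we can subtract a period from $\rho$ so that
$\rho(\z_1)=\rho'(\z_1)=0$. Then $\rho\equiv0$, and so
$$
P(\z)\in Z_\z\df\{X\in E_\z:\ X+\bar X=\delta(\z)\},\quad\z\in I.
$$

The set $Z_\z$ is a coset of the subgroup $\{X:\ X+\bar X=0\}$. Therefore it consists
of one or two disjoint circles, which depend continuously on $\z\in I$. The Jordan
curve $\widetilde\Gamma_\z\subset Z_\z$ is one of these circles, and it also depends
continuously on $\z$. Since $P(\z_1)\in\widetilde\Gamma_{\z_1}$, we have
$P(\z)\in\widetilde\Gamma_\z$ for all $\z\in I$. This means that $a|S|+b|T|=\g$ and
$\la Y=\sqrt Q>0$ on $I$. Thus $(S,\la)$ is an extremal pair, and it remains to
apply Theorem \ref{t2.1}. \bl

\medskip

{\bf Proof of Theorem \ref{t3.4}.} We use the subscript $\theta$ for the derivative
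along $\T$. Differentiate the identity $a|S|+b|T|=\g$ on $\T\setminus\Sigma$. By
Lemma \ref{t1.1}, $|Y|^2=|STD|$ and
$$
\re\frac{S_\theta}Y=-\frac{a_\theta|S|+b_\theta|T|}{|D|}.
$$
Since $\varrho$ is constant, $A_\theta/(\g^2-A)=B_\theta/(\g^2-B)$. By (\ref{1.5}),
$$
a_\theta|S|+b_\theta|T|=\frac{A_\theta}{\g^2-A}\cdot\frac{\g|D|}{2ab}.
$$
Hence $\re(izS'/Y)=\kappa_1$. Lemma \ref{t3.7}, applied to $\Psi=izH_1\la S'$, gives
$$
izH_1\la S'=\cS(H_1\kappa_1Q^{1/2})+R.
$$
Finally, $\la^2=Q/(STD)$ and $D=(A-\g^2)(S+\varrho T)$, so that the variables
separate. \bl

\section{\bf Irrationality of the optimal function}

In this section we ask whether the transcendental operations in \S 3 can be
avoided. We show that they cannot. Recall that a function is {\it algebraic} if it
satisfies a nontrivial polynomial equation $f(z,S(z))=0$. Consider the following
condition on the data:

\medskip

(G) {\it the zeros of $A$, $B$, $M$, and $N$ in $\D$ are simple, and no two of these
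functions have a common zero in $\D$.}

\medskip

Note that (G) does not involve $\g_0$ and can be checked by inspection.

\begin{thm}\label{t4.1}
Suppose that $\g_0$ is nondegenerate and that {\em(G)} holds. Then the optimal
function is not rational. If at least one of the functions $a$, $b$ is not
constant, then the optimal function is not algebraic.
\end{thm}

In particular, under these hypotheses no controller of finite order is optimal.
To prove the theorem, we put $\g=\g_0$ and fix an extremal pair $(S,\la)$. We need
two lemmas.

\begin{lem}\label{t4.2}
If {\em(G)} holds, then $ABQ$ has a zero or a pole of odd order in $\D$.
\end{lem}

{\bf Proof.} Since $A$ and $B$ are positive on $\T$, each of them has as many zeros
as poles in $\D$. By (G), the function $J\df ABMN\Theta$ is analytic in $\D$ and has
exactly $\nu$ zeros there, all simple. By Theorem \ref{t3.1}, the function
$W\df MN\Theta Q/z^2$ is analytic in $\D$ and has at most $\nu-2$ zeros there.
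Hence some zero of $J$ is not a zero of $W$. At this point the function
$$
JW=ABQ\,(MN\Theta/z)^2
$$
has a simple zero. \bl

\begin{lem}\label{t4.3}
If {\em(G)} holds and $a$, $b$ are not both constant, then $\delta$ has infinite
order, i.e., $n\delta\not\equiv0$ for all $n\ge1$.
\end{lem}

{\bf Proof.} By (G), $A\not\equiv B$. Thus $E_z$ is nonsingular for all but finitely
many $z$. In the coordinates $\xi=-(B+kx)$, $\eta=ky$ we have
$$
E_z:\quad\eta^2=(\xi+A)(\xi+B)(\xi+\g^2),\qquad\delta=(0,\g ab).
$$
The duplication formula gives
$$
\xi(2\delta)=\frac{(AB+\g^2A+\g^2B)^2}{4\g^2AB}-A-B-\g^2.
$$

The $\xi$-coordinate of a nonzero point annihilated by $n$ is a root of the square
of the $n$th division polynomial (see [Si], Exercise 3.7). This square is a
homogeneous polynomial in $\xi,A,B,\g^2$ of degree $n^2-1$, in which $\xi^{n^2-1}$
has the coefficient $n^2$. Hence, if $2\delta$ had finite order, we would have
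\begin{equation}\label{4.1}
|\xi(2\delta)|\le\const\cdot\max\{|A|,|B|,\g^2\}
\end{equation}
for all but finitely many $z$.

Suppose, for definiteness, that $A$ is not constant. Then $A$ has a zero
$z_0\in\D$. By (G), $B$ has a nonzero value or a pole at $z_0$. As $z\to z_0$, the
right-hand side of (\ref{4.1}) is $O(|B|)$, while
$\xi(2\delta)/B\sim\g^2/(4A)\to\infty$. This is a contradiction. \bl

\medskip

{\bf Proof of Theorem \ref{t4.1}.} Suppose first that $S$ is rational. By
(\ref{2.1}), on $\T$ the function $a|S|$ coincides with the rational function
$$
\alpha\df\frac{\g^2+ASS^*-BTT^*}{2\g}.
$$
Therefore $abY=AS(\g-\alpha)-BT\alpha$ is rational. Thus $ABQ=(\la\,abY)^2$ is the
square of a meromorphic function in $\D$, which contradicts Lemma \ref{t4.2}.

Suppose now that $S$ is algebraic and that $a$, $b$ are not both constant. Then
$Y=\sqrt{STD}$, $S^*$, and $Y^*$ are algebraic too. Choose a finite set $\Lambda$,
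symmetric with respect to $\T$, that contains $\Sigma$, the poles and branch points
of these four functions, and the zeros and poles of $Q$, $A$, $B$, and $k$. Fix
$\z_0\in\T\setminus\Lambda$, and consider $P=(S,Y)$, $P^*$, and $\delta$ as germs at
$\z_0$. They satisfy (\ref{3.6}), whose proof used only Theorem \ref{t3.1} and Lemma
\ref{t3.5}. Since the equation of $E_z$ has coefficients in $\C(z)$, analytic
continuation along loops commutes with the group law.

Let $z_1\in\D$ be a point given by Lemma \ref{t4.2}. Take a loop based at $\z_0$ that
otherwise lies in $\D\setminus\Lambda$ and goes once around $z_1$ and around no other
point of $\Lambda$. Denote by $\tau$ the continuation along this loop, and by
$\tau^*$ the continuation along its reflection in $\T$.

The functions $S$ and $\la$ are single-valued in $\D$, and $Y=\sqrt Q/\la$. The
continuation $\tau$ multiplies $\sqrt Q$ by a sign $\varepsilon$. By the choice of
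$z_1$, it multiplies $ab$ by $-\varepsilon$. Hence
$$
\tau P=\varepsilon P,\quad\tau\delta=-\varepsilon\delta,
$$
and by symmetry,
$$
\tau^*P^*=\varepsilon P^*,\quad\tau^*\delta=-\varepsilon\delta.
$$
It follows from (\ref{3.6}) that
$$
\tau^*P=\tau^*(\delta-P^*)=-\varepsilon\delta-\varepsilon(\delta-P)
=\varepsilon(P-2\delta).
$$
Therefore $\tau\tau^*P=P+2\delta$ and $\tau\tau^*\delta=\delta$. Thus all the points
$P+2n\delta$, $n\ge0$, are branches of $P$. By Lemma \ref{t4.3}, they are distinct.
This is impossible, since an algebraic function has finitely many branches. \bl

\medskip

Let us give two examples. In both of them $M=z$ and $N=(2z-1)/(2-z)$, so that the
interpolation conditions are $S(0)=0$ and $S(1/2)=1$.

First, let $w_1=z-3$ and $w_2=z+3$. The zeros of $A$ and $B$ in $\D$ are $1/3$ and
$-1/3$, and so (G) holds. By the Schwarz lemma, $\|S\|_\infty\ge2$ for every
admissible $S$. Since $a,b\ge2$, we have $\g_0\ge6>\sqrt{10}=\g_*$. By Theorem
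\ref{t4.1}, the optimal function is transcendental.

Next, let $w_1=1/2$ and $w_2=1/(2-z)$. It is easy to verify that
$$
S=2z,\qquad\la=\frac1{2(1-2z)(z-4)}
$$
is an extremal pair at the level 2. Here the only violation of (G) is that $B$ and
$M$ both vanish at the origin. Thus a single coincidence among the zeros can make
the optimal function rational, and (G) cannot be dropped.

We conclude with the optimal value. It is not an algebraic function of the data
even in the simplest case, which can be treated by conformal mapping as in [KT].

\begin{thm}\label{t4.4}
Let $w_1=w_2=1$, $M=z$, and $N=(z-r)/(1-rz)$, where $0<r<1$. Then
$$
\g_0=\cosh\frac{\pi\K(1-r^2)}{2\K(r^2)}.
$$
In particular, for $r=1/\sqrt2$ the optimal value is the transcendental number
$\cosh(\pi/2)$. The set $\{(r,\g):\ \g\ge\g_0(r)\}$ is not semialgebraic.
\end{thm}

{\bf Proof.} Let $\g=\cosh\beta$, $\beta>0$, and let $\Omega$ be the ellipse
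$|s|+|1-s|<\g$. Map $\Omega$ conformally onto $\D$ so that $0$ goes to $0$ and $1$
goes to a point $r_1>0$. By the Schwarz lemma, there is an admissible function with
values in $\Omega$ if and only if $r_1\le r$.

By symmetry, the conformal map takes $\Omega\setminus[0,1]$ onto
$\D\setminus[0,r_1]$. The Joukowski map shows that the first domain is conformally
equivalent to the annulus $1<|w|<e^\beta$. The second is the Gr\"otzsch ring, and so
$\beta=\pi\K(1-r_1^2)/(2\K(r_1^2))$ (see [LV], Ch.~II). The right-hand side decreases
in $r_1$, which gives the formula for $\g_0$.

The number $\cosh(\pi/2)$ is transcendental, since $e^\pi$ is transcendental by
Gelfond's theorem. As $r\to1$, the difference $\g_0(r)-1$ is of order
$|\log(1-r)|^{-2}$. A positive semialgebraic function would be comparable to a power
of $1-r$. \bl

\medskip

By the Tarski--Seidenberg theorem (see [BCR]), it follows that the two-disc problem
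has no solvability criterion given by finitely many polynomial equations and
inequalities in the data and in auxiliary variables. This rules out criteria in terms
of Pick matrices, Riccati equations, or linear matrix inequalities whose size is
determined by the degrees of the data and whose coefficients depend algebraically on
the data.

\end{document}
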